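\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=NavyBlue]{hyperref}

\setlist{topsep=0.4\baselineskip,parsep=0pt,partopsep=0pt,itemsep=0.2\baselineskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{remark*}{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\touringOrtho}{\textsc{Orthogonal Polygon Touring$(n,k)$}\xspace}
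\newcommand{\EMPH}[1]{\emph{\textcolor{BrickRed}{#1}}}

\title{A Simple Subquadratic Algorithm for Touring Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider shortest Manhattan tours through an ordered list of $k$ orthogonal polygons with $n$ vertices altogether, in which each polygon is disjoint from the next. Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang (2026) showed how to find such a tour in $\Otilde(n^{2-\frac1{48}})$ time. Their algorithm treats sparse and dense parts of the input separately, and it relies on dynamic planar distance oracles, weighted Voronoi diagrams and rectangle partitions.

We give a short, self-contained proof of their theorem, with the better bound $O(n^{13/7}\log n)$. The algorithm treats all inputs alike, and its only subroutines are sorting and Dijkstra's algorithm.
\end{abstract}

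\section{Introduction}

Many routing tasks prescribe the order in which certain regions must be reached, but leave open where each region is touched. Given polygons $P_1,\dots,P_k\subset\mathbb{R}^2$ with $n$ vertices in total, a \EMPH{tour} is a sequence of points $p_1\in P_1,\dots,p_k\in P_k$, and its length is $\sum_{i<k}\dist(p_i,p_{i+1})$. Dror, Efrat, Lubiw and Mitchell~\cite{DELM03} proved that a shortest Euclidean tour can be found in polynomial time for convex polygons, and that the problem is NP-hard for non-convex ones.

Convexity is not needed if all edges are axis-parallel and $\dist$ is the $L_1$ distance. Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang~\cite{CKKLOW26} call this problem \touringOrtho and solve it in $O(n^2\log^2 n)$ time. Their main theorem concerns \EMPH{step-disjoint} sequences, those with $P_i\cap P_{i+1}=\emptyset$ for all $i<k$, for which they achieve time $\Otilde(n^{2-\frac1{48}})$. (As usual, $\Otilde$ hides polylogarithmic factors.)

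To our knowledge, theirs is the only earlier proof of a truly subquadratic bound for these sequences. It divides the input into sparse and dense batches and develops an algorithm for each kind. Sparse batches use additively weighted Voronoi diagrams and a line sweep with the dynamic planar distance oracle of Charalampopoulos and Karczmarz~\cite{CK22}. Dense batches use a rectangle partition of low stabbing number~\cite{dBvK94}, a dynamic program on the rectangle boundaries, and two more sweeps with the oracle. One may ask how much of this the problem really demands.

\begin{question}\label{q:simple}
Can step-disjoint orthogonal polygons be toured in truly subquadratic time by a single method that needs no advanced data structure?
\end{question}

\subsection{Our contribution}

We answer Question~\ref{q:simple} affirmatively. Since $\frac{13}{7}=2-\frac17$, the following theorem implies the main theorem of~\cite{CKKLOW26}.

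\begin{restatable}[Main theorem]{theorem}{mainthm}\label{thm:main}
For step-disjoint orthogonal polygons, \touringOrtho can be solved deterministically in $O(n^{13/7}\log n)$ time.
\end{restatable}

The proof starts from a sliding argument. Between two consecutive visits to vertices, a suitable shortest tour bounces between parallel edges, say vertical ones. The key point is that this bouncing can take place on \emph{any} horizontal line between the two vertices, at the same cost.

We therefore sort the vertices by height, form groups of $h\approx n^{1/7}$ vertices, and select one horizontal line per group, called a highway. If the two vertices lie in different groups, the tour may use a highway between them. Movement along a line is described by a planar graph of size $O(n)$, so all highways together have size $O(n^2/h)$ and can be stored explicitly. Only $O(nh)$ pairs of vertices share a group, and for these we precompute the cost. To do so we cut the planar graph into small tiles, tabulate the distances in each tile, and use the fact that planar paths with alternating endpoints must meet. One run of Dijkstra's algorithm then finds the tour.

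Several ingredients are borrowed, although we prove everything we use. Casel \etal already showed that a shortest tour may be assumed to follow a line between vertices, and our graphs $G_y$ are a variant of the layered planar graphs that they maintain during a sweep. Routing $L_1$ paths through projections of vertices onto a few lines is an idea of Clarkson, Kapoor and Vaidya~\cite{CKV87}. The tiles are an elementary special case of a standard method, which combines small pieces of a planar graph~\cite{Fre87} with monotone matrix searching~\cite{AKMSW87}. See Fakcharoenphol and Rao~\cite{FR06} for planar graphs, and \cite{AALM90,CLZ03} for sequence alignment. We choose the horizontal cuts by shifting, as in Baker~\cite{Bak94}. What we add is the reduction to highways and $O(nh)$ pairs, which removes the need for batches and leaves a task that such simple tiles can handle.

\paragraph*{Organization}
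Section~\ref{sec:prelim} proves the sliding lemma and defines the planar graphs. Section~\ref{sec:algorithm} presents the algorithm and proves Theorem~\ref{thm:main}.

\section{Fundamental concepts}\label{sec:prelim}

Polygons are closed and bounded, and we make no general position assumption. We work in the real RAM and assume $k\geq2$, as otherwise the answer is zero. Let $V_i$ be the vertex set of $P_i$, and let $V$ be the disjoint union of these sets, so $|V|=n$. We write $x(p),y(p)$ for the coordinates of a point $p$. The set of $x$-coordinates of $V_i$ is $x(P_i)$, with $x(P_0)=x(P_{k+1})=\emptyset$.

A point $p_i$ of a tour is a \EMPH{stop} if $p_i\in V_i$, and it is \EMPH{free} otherwise. Splitting the tour at its stops yields its \EMPH{legs}. The first leg runs from $p_1$ to the first stop, the last leg runs from the last stop to $p_k$, and every other leg connects two consecutive stops. A leg is \EMPH{horizontal} if each of its free points $p_i$ lies on a vertical edge of $P_i$ that meets the horizontal line through every stop of the leg. \EMPH{Vertical} legs are defined by exchanging the axes.

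\begin{lemma}\label{lem:structure}
For step-disjoint polygons, some shortest tour has at least one stop and only horizontal or vertical legs.
\end{lemma}

\begin{proof}
Call $p_{i-1}$ and $p_{i+1}$ the neighbors of $p_i$. Moving $p_i$ along an $L_1$-shortest path towards a neighbor never lengthens the tour: after a move of length $\delta$, that neighbor is closer by $\delta$ and the other is farther by at most $\delta$.

A shortest tour exists by compactness. The neighbors of $p_i$ lie outside $P_i$, so we can move each $p_i$ in turn towards a neighbor until it is on the boundary of $P_i$. Among the shortest tours with all points on the boundaries, call those with the most stops \emph{extremal}. Take an extremal tour, and fix for each free point $p_i$ an edge $e_i$ of $P_i$ containing it.

\begin{claim*}
In an extremal tour, let $p_i$ be a free point on a vertical edge $e_i$, and let $p_j$ be a neighbor. Then the horizontal line through $p_j$ meets $e_i$, and moving $p_i$ to the intersection gives an extremal tour with the same stops. The same holds with the axes exchanged.
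\end{claim*}

\begin{claimproof}
Slide $p_i$ along $e_i$ towards height $y(p_j)$. The tour remains shortest. By extremality $p_i$ never reaches a vertex, so it arrives at that height and is still free.
\end{claimproof}

Neighboring free points $p_i,p_j$ have parallel edges. Indeed, if $e_i$ were vertical and $e_j$ horizontal, then by the claim both edges would contain the point $(x(p_i),y(p_j))$, contrary to step-disjointness. It follows that the tour has a stop. Otherwise all edges would be parallel, and we could translate the whole tour along them until a point reaches a vertex.

Now consider a leg whose edges are, say, vertical. If it starts at a stop $p_a$, apply the claim to move $p_{a+1}$ to the height of $p_a$, then $p_{a+2}$ to the height of $p_{a+1}$, and so on. This shows that all edges of the leg meet the horizontal line through $p_a$. If the leg ends at a stop, the same argument applies backwards. Hence the leg is horizontal.
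\end{proof}

Next we model movement along a horizontal line. Let $\Delta$ be the width plus the height of the bounding box of $V$. For each $y$-coordinate $y$ of a vertex, define a weighted digraph $G_y$ as follows.
\begin{itemize}
\item There are \EMPH{rows} $0,\dots,k$. Row $i$ has a node $(i,x)$ for every $x\in x(P_i)\cup x(P_{i+1})$. This node stands for being at the point $(x,y)$ after visiting $P_1,\dots,P_i$.
\item Consecutive nodes $(i,x),(i,x')$ of a row are joined by arcs in both directions. Their weight is $|x-x'|$ if $0<i<k$, and $0$ if $i\in\{0,k\}$.
\item For $1\leq i\leq k$ and $x\in x(P_i)$, there is an arc $(i-1,x)\to(i,x)$, called a \EMPH{gate} of $P_i$. If $(x,y)$ is on a vertical edge of $P_i$, the gate is \EMPH{open} and has weight $0$. Otherwise it is \EMPH{closed} and has weight $2\Delta$, which pays for a round trip to $P_i$.
\end{itemize}
The graph has at most $2n$ nodes and $n$ gates, and only the gate weights depend on $y$. Placing $(i,x)$ at position $(x,-i)$ gives a drawing without crossings in which no arc points upwards. Let $d_y$ denote distance in $G_y$. Fix a node $\sigma$ in row $0$ and a node $\tau$ in row $k$. For $v\in V_i$, put $v^-:=(i-1,x(v))$ and $v^+:=(i,x(v))$.

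\begin{lemma}\label{lem:leg}
Consider a horizontal leg of length $L$.
\begin{enumerate}[(i)]
\item If it runs from a stop $u$ to a stop $w$, and $y$ lies weakly between $y(u)$ and $y(w)$, then
\[ |y(u)-y|+d_y(u^+,w^-)+|y-y(w)|\leq L. \]
\item If it is the first leg and ends at $w$, then $d_{y(w)}(\sigma,w^-)\leq L$. If it is the last leg and starts at $u$, then $d_{y(u)}(u^+,\tau)\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the edge of each free point $p_i$ reaches both heights $y(u)$ and $y(w)$, and hence height $y$. So the gate of $P_i$ at $x(p_i)$ is open in $G_y$. The path from $u^+$ to $w^-$ through these gates weighs as much as the horizontal movement of the leg. The vertical movement of the leg is at least $|y(u)-y(w)|=|y(u)-y|+|y-y(w)|$. Part (ii) follows in the same way, since rows $0$ and $k$ cost nothing.
\end{proof}

\section{Touring step-disjoint orthogonal polygons}\label{sec:algorithm}

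Throughout, let $h:=\lceil n^{1/7}\rceil$. In Section~\ref{sec:highways} we reduce the problem to a shortest path in a graph $H$ of size $O(n^2/h)$. In Section~\ref{sec:tiles} we build the data structure that supplies the arc weights of $H$. Section~\ref{sec:wrap} adds up the running times.

\subsection{Reduction to a shortest path}\label{sec:highways}

Sort $V$ by $y$-coordinate, breaking ties arbitrarily, and cut the list into \EMPH{groups} of $h$ consecutive vertices; the last group may be smaller. The $y$-coordinate of the last vertex in each group is a \EMPH{highway}. To build $H$, start with the nodes $V\cup\{s,t\}$ and add the following.
\begin{enumerate}[(H1)]
\item For each highway $y$, add a separate copy of $G_y$. Attach every $v\in V$ to this copy by arcs $v^-\to v$ and $v\to v^+$, both of weight $|y(v)-y|$.
\item For all $u\in V_a$ and $w\in V_b$ with $a<b$ that lie in the same group, add an arc $u\to w$ of weight $d_{y(u)}(u^+,w^-)+|y(u)-y(w)|$.
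\item For each $v\in V$, add an arc $s\to v$ of weight $d_{y(v)}(\sigma,v^-)$ and an arc $v\to t$ of weight $d_{y(v)}(v^+,\tau)$.
\end{enumerate}
Then repeat the construction with the axes exchanged, on the same nodes $V\cup\{s,t\}$. The resulting graph has $O(n^2/h+nh)=O(n^2/h)$ nodes and arcs.

\begin{lemma}\label{lem:reduction}
The distance from $s$ to $t$ in $H$ equals the length of a shortest tour.
\end{lemma}

\begin{proof}
Take the tour from Lemma~\ref{lem:structure}. We replace each leg by a path in $H$ of no greater weight, using Lemma~\ref{lem:leg}. By symmetry we may assume that the leg is horizontal. The first and last legs become arcs of type (H3). A leg between two stops in the same group becomes an arc of type (H2). If the two stops lie in different groups, then the highway of the earlier group lies between their heights, and the leg becomes a path through the copy added in (H1). Together these paths lead from $s$ to $t$.

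Conversely, take a path from $s$ to $t$, and expand its arcs of types (H2) and (H3) into the paths that define their weights. Read a node $(i,x)$ of $G_y$ as the point $(x,y)$ with index $i$, and likewise with the axes exchanged. Read $v\in V_i$ as the point $v$ with index $i$. The index rises from $0$ to $k$, and it changes only when we pass a gate or step from $v^-$ to $v$. Whenever it rises to $i$, we visit $P_i$: at an open gate or a vertex we are already there, and at a closed gate we make a round trip of length at most $2\Delta$. We omit the moves in rows $0$ and $k$, which precede the first visit or follow the last. Every other move is paid for by its weight, so we obtain a tour no longer than the path.
\end{proof}

\subsection{Computing distances along a line}\label{sec:tiles}

\begin{lemma}\label{lem:queries}
After $O(nh^5\log n)$ preprocessing time, we can maintain $G_y$ under the following operations:
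\begin{itemize}
\item open or close a gate, in time $O(h^6\log n)$;
\item report the distances from a given node to $m$ given nodes, in time $O(\frac nh\log n+mh^3)$.
\end{itemize}
\end{lemma}

We prove this lemma in the rest of the subsection.

\paragraph{Tiles}
We cut the drawing of $G_y$ first horizontally and then vertically; see Figure~\ref{fig:tiles}. By averaging, there is a residue $r$ such that the polygons $P_i$ with $i\equiv r\pmod h$ have at most $n/h$ gates in total. For each such $i$, cut between rows $i-1$ and $i$. This gives $O(n/h)$ \EMPH{bands} of at most $h$ rows each. Subdivide every gate that is cut by a new node, called a \EMPH{port}. The upper half of the gate keeps its weight, and the lower half has weight $0$.

Scan the $x$-coordinates of the nodes in each band from left to right. Whenever we have passed at least $h^3$ nodes of its rows since the last cut (or the start), cut the band by a vertical \EMPH{wall} strictly between the current $x$-coordinate and the next, if there is one. Insert a \EMPH{wall node} at this position into every row of the band, with the row arcs weighted by the same rule as before. Join consecutive nodes of the wall by downward arcs of weight $4\Delta$. Distances between original nodes do not change, because a wall arc can be bypassed through any gate between the same two rows at cost at most $\Delta+2\Delta+\Delta$.

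\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.85cm,>=stealth,
  nd/.style={circle,fill,inner sep=1.1pt},
  port/.style={circle,draw,fill=white,inner sep=1.7pt},
  wall/.style={rectangle,draw,fill=white,inner sep=2.1pt}]
\fill[black!10] (3,0.6) rectangle (7,-2.6);
\draw[dashed] (0,0.6)--(10,0.6) (0,-2.6)--(10,-2.6);
\draw (0.5,0)--(9.5,0) (0.5,-1)--(9.5,-1) (0.8,-2)--(9.2,-2);
\foreach \x in {0.5,2.2,3.8,5,6.3,8,9.5}{
  \draw[->] (\x,0)--(\x,-0.93); \node[nd] at (\x,0) {}; \node[nd] at (\x,-1) {};}
\foreach \x in {1.2,2.6,4.3,5.8,7.6,8.8}{
  \draw[->] (\x,-1)--(\x,-1.93); \node[nd] at (\x,-1) {}; \node[nd] at (\x,-2) {};}
\foreach \x in {1.6,4.6,5.5,8.5}{
  \draw[->] (\x,0.6)--(\x,0.07); \node[nd] at (\x,0) {}; \node[port] at (\x,0.6) {};}
\foreach \x in {0.8,3.5,6.5,9.2}{
  \draw[->] (\x,-2)--(\x,-2.5); \node[nd] at (\x,-2) {}; \node[port] at (\x,-2.6) {};}
\foreach \x in {3,7}{
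  \draw[dashed] (\x,0.6)--(\x,0) (\x,-2)--(\x,-2.6);
  \draw[->,very thick] (\x,0)--(\x,-0.88);
  \draw[->,very thick] (\x,-1)--(\x,-1.88);
  \foreach \r in {0,-1,-2}{\node[wall] at (\x,\r) {};}}
\end{tikzpicture}
\caption{A band with three rows and two walls. One tile is shaded. Ports are white circles and wall nodes are squares. Rows can be traversed in both directions.}
\label{fig:tiles}
\end{figure}

The cuts divide a large box around the drawing into closed rectangles. The subgraph drawn in one rectangle is a \EMPH{tile}, and its top ports, bottom ports and wall nodes are its \EMPH{boundary nodes}. There are $O(n/h^3)$ walls, and hence $O(n/h)$ tiles and $O(n/h)$ boundary nodes in all. At most $h$ nodes in the rows of a band share an $x$-coordinate, so every tile has $O(h^3)$ nodes and arcs.

For each tile $T$ we store a table $d_T$ of all distances within $T$. Running Dijkstra's algorithm from every node computes it in time $O(h^6\log n)$. Opening or closing a gate affects just one table, which we recompute. This gives the preprocessing and update bounds of Lemma~\ref{lem:queries}.

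\paragraph{Crossing a tile}
Suppose that every boundary node $a$ carries a label $\lambda(a)\in[0,\infty]$. To \EMPH{relax} from $A$ to $B$ in a tile $T$ means to lower $\lambda(b)$ to $\min_{a\in A}(\lambda(a)+d_T(a,b))$ for each $b\in B$ for which this is an improvement.

\begin{lemma}\label{lem:relax}
In a tile $T$, we can relax from $A$ to $B$ in time $O((|A|+|B|)\log n)$ if
\begin{enumerate}[(i)]
\item $A$ consists of the top ports and $B$ of the wall nodes; or
\item $A$ consists of the top ports and wall nodes, and $B$ of the bottom ports.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row of $T$ is joined to the next by a wall arc, or by a gate if the band has no wall. Hence $d_T$ is finite on $A\times B$. Discard the nodes of $A$ with infinite labels; if $A$ or $B$ is now empty, we are done. One of the two sets lies on one side of the rectangle, and the other lies on the remaining three sides. So we can number them such that $a_1,\dots,a_p,b_q,\dots,b_1$ is their cyclic order around the rectangle.

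For $i<i'$ and $j<j'$, shortest paths in $T$ from $a_i$ to $b_{j'}$ and from $a_{i'}$ to $b_j$ have alternating endpoints, so they share a node. Exchanging their parts after this node gives the Monge inequality
\[ d_T(a_i,b_j)+d_T(a_{i'},b_{j'})\leq d_T(a_i,b_{j'})+d_T(a_{i'},b_j). \]
Find a best node $a_i$ for the middle node $b_j$ by trying all candidates. By the inequality, no node before $a_i$ is better than $a_i$ for a node after $b_j$, and no node after $a_i$ is better than $a_i$ for a node before $b_j$. We therefore recurse on $b_1,\dots,b_{j-1}$ with candidates $a_1,\dots,a_i$, and on $b_{j+1},\dots,b_q$ with candidates $a_i,\dots,a_p$. Each of the $O(\log n)$ recursion levels takes time $O(p+q)$.
\end{proof}

\paragraph{Queries}
Let the source $u$ lie in tile $T_0$. Set $\lambda(b):=d_{T_0}(u,b)$ for the boundary nodes of $T_0$, and $\lambda(b):=\infty$ for all others. Then process the bands from top to bottom, each in three steps.
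\begin{enumerate}
\item In every tile of the band, relax from the top ports to the wall nodes.
\item Starting from the current labels, run Dijkstra's algorithm on the wall nodes of the band. Use an arc $a\to b$ of weight $d_T(a,b)$ whenever $a$ and $b$ are wall nodes of a common tile $T$.
\item In every tile of the band, relax from the top ports and wall nodes to the bottom ports.
\end{enumerate}
For a target $w$ in a tile $T$, report the minimum of $\lambda(b)+d_T(b,w)$ over the boundary nodes $b$ of $T$. If $T=T_0$, include $d_T(u,w)$ in the minimum.

Every finite value computed is the weight of a walk from $u$, so no answer is too small. For the converse, split a shortest path from $u$ to $w$ at its boundary nodes. Each piece lies within one tile. We check by induction along the path that each of these nodes gets its exact distance as a label: a wall node by the end of step~2 in its band, and a port by the end of step~3 in the band above it. The piece that starts at $u$ is covered by the initial labels. As no arc points upwards, any other piece that ends at a boundary node leads
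\begin{itemize}
\item from a top port to a wall node, and is covered by step~1; or
\item from a wall node to a wall node, and is covered by step~2; or
\item from a top port or wall node to a bottom port, and is covered by step~3.
\end{itemize}
The piece that ends at $w$ is covered by the reported minimum. Hence the answer is exact.

By Lemma~\ref{lem:relax}, steps~1 and~3 take time $O(\frac nh\log n)$ over all bands. Only $O(n/h^3)$ tiles have a wall, and each contributes $O(h^2)$ arcs to step~2, so this step obeys the same bound. Each target takes $O(h^3)$ further time. This proves Lemma~\ref{lem:queries}.

\subsection{Wrapping up the proof of Theorem~\ref{thm:main}}\label{sec:wrap}

\mainthm*

\begin{proof}
We construct $H$ by sweeping $y$ upwards through the heights of the vertices, maintaining $G_y$ by Lemma~\ref{lem:queries}. Each vertical edge opens a gate at most once and closes it at most once, so there are $O(n)$ updates. At every highway we copy the graph $G_y$ for (H1). At every vertex $v$ we make two queries. The first has source $v^+$, and its at most $h$ targets are $\tau$ and the nodes $w^-$ required by (H2). The second has source $\sigma$ and target $v^-$. These queries give all weights in (H2) and (H3). A second sweep handles the exchanged axes.

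We then run Dijkstra's algorithm on $H$, which yields the optimal length by Lemma~\ref{lem:reduction}. The total time is
\[ O\Bigl(nh^6\log n+n\bigl(\tfrac nh\log n+h^4\bigr)+\tfrac{n^2}{h}\log n\Bigr)=O(n^{13/7}\log n). \]

To output the tour itself, follow the second half of the proof of Lemma~\ref{lem:reduction}. Each arc of type (H2) or (H3) on the shortest path is expanded by running Dijkstra's algorithm on the rows that it spans. Different arcs of the path span disjoint sets of rows, so this adds only $O(n\log n)$ time.
\end{proof}

\begin{remark*}
Section~\ref{sec:tiles} can be replaced by a general planar distance oracle, which also improves the exponent. Suppose that weight changes and point-to-point distance queries in a non-negatively weighted planar digraph of size $O(n)$ take amortized time $\Otilde(n^c)$ each, where $c<1$. Lemma~\ref{lem:reduction} holds for any group size $h$, and the sweep makes $O(nh)$ such operations. Choosing $h=\lceil n^{(1-c)/2}\rceil$ gives total time $\Otilde(n^2/h+n^{1+c}h)=\Otilde(n^{(3+c)/2})$. Fakcharoenphol and Rao~\cite{FR06} achieve $c=2/3$. Das, Probst Gutenberg and Wulff-Nilsen~\cite{DPW22} achieve $c=1/2$ when the updates are known in advance, as they are here. The resulting bounds are $\Otilde(n^{11/6})$ and $\Otilde(n^{7/4})$, respectively.
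\end{remark*}

\end{document}
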